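\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\def\M{\mathcal{M}}
\def\PP{\mathcal{P}}
\def\EE{\mathcal{E}}
\def\RR{\mathbb{R}}
\def\SL{\mathsf{SL}}
\def\eps{\epsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\hdet}{hdet}

\title{Collusion-Proof Judgement Elicitation without Ground Truth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Multi-task peer prediction rewards workers for unverifiable judgements by comparing their reports across tasks. Its guarantees usually assume that workers do not communicate and that each treats her tasks one at a time. We remove both assumptions. All the workers may pool their evaluations and choose all their reports jointly. The mechanism sees only the reported labels and does not know the prior. Its one secret is the random order in which each worker receives the tasks.

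Our main contribution is a complete characterization of what can be elicited in this setting, for any number of workers and any finite signal sets. (i) An exactly collusion-proof mechanism with finitely many tasks can pay more for honest work than for guessing at a given prior \emph{if and only if} the prior, viewed as a tensor, is \emph{semistable} in the sense of geometric invariant theory. A single mechanism serves all semistable priors, which include almost every prior when the workers share a signal set. (ii) The achievable rewards are, up to uniform approximation, precisely the continuous information measures that vanish on the remaining priors. (iii) The minimum number of tasks is the least degree of a nonnegative tensor invariant. As an application, three workers with conditionally independent evaluations suffice to simulate a broad class of contracts written on the unobserved ground truth, even when all three collude.
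\end{abstract}

\section{Introduction}

A requester who buys labels or grades from a crowd usually cannot check them. She can pay workers for agreeing with each other, but they can agree without doing any work. Dasgupta and Ghosh~\cite{DG} showed how several tasks help with this problem: for binary judgements, one rewards agreement on the same task and subtracts agreement across different tasks. Blind agreement then earns nothing, and honest effort is the best-paid equilibrium. A large literature has extended this idea to richer signals and unknown priors.

The reason for making honesty the best-paid outcome is that workers may coordinate. Yet the coordination that these guarantees allow is quite limited. Typically each worker must apply one rule to every task and cannot see what the others observed. Real workers can look at a whole batch before answering, compare notes, or operate several accounts. The restriction has force: the determinant mechanism~\cite{Kong20} pays a fixed pattern of answers more than the truth once such patterns are allowed~\cite{Fro}.

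If colluding workers can tell which of their tasks coincide, no mechanism can stop them, since they can submit the best-paid reports at no cost. We therefore take literally a standard premise of this literature, that tasks are alike apart from the signals they produce and are handed out in independent random orders. We place no other restriction on the workers. Can honest work then be the most profitable course even for the entire crowd acting as one, and if so, for which priors?

\medskip
\noindent{\bf Our Contributions.} We call a mechanism \emph{collusion-proof} if, for every prior, no joint strategy has a higher expected reward than honest reporting. We determine what such mechanisms can do.
\begin{enumerate}
\item[(i)] A collusion-proof mechanism can pay more for honesty than for guessing at a prior $P$ if and only if $P$ is \emph{semistable}, meaning that some homogeneous polynomial of positive degree, invariant under determinant-one changes of each agent's coordinates, is nonzero at $P$. One mechanism $\M$ works for all these priors. With probability exponentially close to one, its optimal reports are the true evaluations up to a renaming of the labels (Theorems~\ref{t-main} and~\ref{t-unstable}).

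\item[(ii)] Every continuous measure of information that vanishes on the unstable priors can be paid, to within any $\eps>0$, by an \emph{exactly} collusion-proof mechanism. No other reward can be approximated in this way (Theorem~\ref{t-measure}).

\item[(iii)] The least number of tasks equals the least degree of a nonnegative invariant. With $n$ signals it is $2n$ for any even number of agents, but at least $n^{3/2}$ for three agents (Corollary~\ref{c-tasks}).

\item[(iv)] With three or more agents and conditionally independent evaluations, a requester can pay according to the quality of the reports \emph{relative to the ground truth}, without observing any ground truth. This holds under every collusive strategy and for arbitrary effort costs (Theorem~\ref{t-truth}).
\end{enumerate}

The main idea behind $\M$ is to score a random block of tasks by an expression that is antisymmetric in each agent's reports. Colluders cannot distinguish two tasks on which an agent received the same signal, so their attempts to exploit such tasks cancel. What remains is the honest reward multiplied by the expectation of a sign. The converse is the harder direction. We show that the incentive constraints force an extreme term in the expected reward of \emph{any} collusion-proof mechanism to contain an invariant as a factor.

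\subsection{Related Work}

Peer prediction originates with Miller, Resnick and Zeckhauser~\cite{MRZ}. The multi-task approach of~\cite{DG} was extended to non-binary signals by Shnayder et al.~\cite{SAFP}, and Kong and Schoenebeck~\cite{KS} proposed paying measures of information that satisfy the data processing inequality. Without knowledge of the prior, the general mechanisms in these two papers are truthful approximately or in the limit. Kong~\cite{Kong20} obtained an exact guarantee from $2n$ tasks by estimating the squared determinant of two agents' joint distribution, and later found other polynomial measures~\cite{Kong22}. Aznag et al.~\cite{ABC} study which measures have unbiased estimators and analyze order-invariant estimators of the determinant measure. For two agents, the simplest version of $\M$ is such an estimator. That formula is not new; its resistance to collusion is.

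The closest impossibility result is due to Kong~\cite{Kong26}. For two agents who process tasks one at a time, she shows that expected rewards must be divisible by the squared determinant, that $2n$ tasks are needed, and that agents with signal sets of different sizes cannot both be rewarded. For two agents semistability means that the prior is a nonsingular square matrix, so our necessary condition agrees with hers. With more agents it is no longer a rank condition, and our proof is different.

Zhang and Schoenebeck~\cite{ZS} introduced strategies in which a report may depend on all of an agent's own signals. Their guarantee is approximate when the prior is unknown. Frongillo~\cite{Fro} proves that the determinant mechanism resists such a deviation by one agent whose peers process tasks one at a time, and gives the counterexample mentioned above, in which the task order is common. The cancellation in our Lemma~\ref{l-block} is a many-agent form of the one in his proof. Neither paper lets agents share their signals. Coalitions have been studied for a single task and a known prior~\cite{JF,HSTX}. Gao, Wright and Leyton-Brown~\cite{GWL} show the damage done by cheap features common to all agents, which is why some assumption about linking tasks is needed. Liu, Wang and Chen~\cite{LWC} recover scores against a binary ground truth from the reports of agents who do not collude.

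\section{Model}
\label{s-model}

{\em Tasks and evaluations.} There are $k\ge2$ agents $i$ and $m$ tasks $j$. Agent $i$'s evaluation of task $j$ is a signal $x_{ij}\in[n_i]$, where $n_i\ge 2$. It contains everything that she can learn about the task. Let $\Omega=\prod_i[n_i]$, and let $\PP\subset\RR^\Omega$ be the set of distributions on $\Omega$. Unless stated otherwise, the profiles $(x_{1j},\dots,x_{kj})$ are drawn independently from a prior $P\in\PP$. The agents may know $P$; the mechanism does not. We write $x_i$ for agent $i$'s sequence of signals and $\hat x\in\PP$ for the empirical distribution of a sequence $x$ of profiles.

We treat elements of $\RR^\Omega$ as tensors. Agent $i$'s \emph{slice} $a$ consists of the entries whose $i$th index is $a$. A tuple $A=(A_1,\dots,A_k)$ of real $n_i\times n_i$ matrices acts by
\[
(AP)(b)=\sum_{a\in\Omega}P(a)\prod_i A_i(b_i,a_i).
\]
The tuple is a \emph{garbling} if every $A_i$ is column-stochastic, and a \emph{relabeling} if every $A_i$ is a permutation matrix.

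{\em Lists and effort.} The mechanism draws secret uniform permutations $\pi_1,\dots,\pi_k$ of the tasks, independently of each other and of $x$. Agent $i$'s \emph{list} is $x_i\circ\pi_i$. She sees an entry of her list by exerting effort on it, at cost $c_i>0$.

{\em Strategies.} A strategy is a joint procedure for all $k$ agents. With shared coins and unlimited communication, they inspect entries adaptively, and then submit a report in $[n_i]$ for each position of each list $i$. The mechanism undoes the permutations and obtains reports $y=(y_{ij})$. The \emph{honest} strategy inspects everything and gives $y=x$. A \emph{blind} strategy inspects nothing. Deviations by one agent or by a smaller coalition are special cases of strategies.

{\em Mechanisms.} A mechanism is a function $R:\Omega^m\to\RR$. Each agent receives $\beta R(y)$, where $\beta>0$ is a scale chosen to cover the cost of effort, as in~\cite{DG}. (If agents are to be paid differently, the results apply to each payment rule separately, or to their sum.)

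\begin{definition}
A mechanism $R$ is \emph{collusion-proof} if $E[R(y)]\le E[R(x)]$ for every prior and every strategy. Its \emph{premium} at $P$ is $E_P[R(x)]$ minus the expected reward of independent uniform reports.
\end{definition}

We will see that all blind strategies earn the same amount in a collusion-proof mechanism. The premium is therefore the return to honest work over any form of guessing.

\section{Mechanism}
\label{s-mech}

Let $\SL$ be the group of tuples $g$ with $\det g_i=1$ for all $i$. By an \emph{invariant} we mean a homogeneous real polynomial $\Delta$ of positive degree on $\RR^\Omega$ with $\Delta(gP)=\Delta(P)$ for all $g\in\SL$. A tensor is \emph{semistable} if some invariant is nonzero at it, and \emph{unstable} otherwise.

Invariants have a concrete description. For $v\in[n]^n$, let $\sgn v$ be its sign if $v$ is a permutation, and $0$ otherwise. Take a block of $D$ tasks, where each $q_i=D/n_i$ is an integer. For each agent $i$, partition the block into $q_i$ ordered \emph{cells} of size $n_i$. The product, over all agents and all their cells, of $\sgn$ of the agent's signals in the cell is a \emph{sign product}. A \emph{block score} $\phi:\Omega^D\to\RR$ is a linear combination of sign products. It vanishes unless the block is \emph{balanced}, meaning that each agent $i$ has each signal exactly $q_i$ times. We use the following classical results.

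\begin{fact}\label{f-git}
\begin{enumerate}
\item[(a)] (First fundamental theorem~\cite{Weyl}, applied in each factor.) The invariants of degree $D$ are the polynomials $\Delta(P)=\sum_{z\in\Omega^D}\phi(z)\prod_jP(z_j)$ with $\phi$ a block score. They satisfy $\Delta(AP)=\Delta(P)\prod_i(\det A_i)^{q_i}$.
\item[(b)] (Hilbert--Mumford criterion over $\RR$~\cite{Kempf}.) A real tensor $P$ is unstable if and only if there are invertible real matrices $g_i$ and functions $\chi_i:[n_i]\to\RR$ with $\sum_a\chi_i(a)=0$ such that $gP$ is supported on $\Omega_\chi=\{\omega\in\Omega:\sum_i\chi_i(\omega_i)>0\}$.
\end{enumerate}
\end{fact}

By Hilbert's basis theorem, finitely many invariants have the unstable tensors as their common zeros. Raising them to a common degree and summing the squares gives one invariant $\Delta_*\ge0$ that is positive at every semistable tensor. Its exponents $q_i$ are even, and we scale it so that $\Delta_*\le1$ on $\PP$.

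\begin{definition}[Mechanism $\M_{\Delta,G}$]
Let $\Delta$ be an invariant of degree $D\le m$ with block score $\phi$, and let $G$ be a positive function on $\PP$. The reward in $\M_{\Delta,G}$ is
\[
R(y)=E_B\big[\phi(y_B)\,G(\hat y_{-B})\big],
\]
where $B$ is a uniformly random ordered block of $D$ distinct tasks, and $y_{-B}$ consists of the reports on the other tasks. When $m=D$ we take $G=1$. We write $\M$ for $\M_{\Delta_*,1}$.
\end{definition}

For example, suppose all $n_i=n$ and $k$ is even. A block of $n$ tasks gives a multiple of Cayley's first hyperdeterminant,
\[
\hdet(P)=E\Big[\prod_i\sgn(x_{i1},\dots,x_{in})\Big].
\]
For $k=n=2$ this is twice the covariance of the two signals, which is the expected reward per task in~\cite{DG}. For $k=2$ its square is proportional to the expected reward in~\cite{Kong20}.

\medskip
\noindent{\bf Which priors are semistable?} Suppose all $n_i=n$, and let $I=\sum_a e_a\otimes\dots\otimes e_a$. For $g\in\SL$ put $B_i=g_i^Tg_i$. Writing $\circ$ for the entrywise product,
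\[
\|gI\|_2^2=\operatorname{tr}\big(B_1(B_2\circ\dots\circ B_k)\big)\ge n,
\]
by the AM--GM inequality and Oppenheim's inequality $\det(B\circ B')\ge\det B\det B'$ for positive definite matrices. By Fact~\ref{f-git}(b), the orbit of an unstable tensor approaches zero, so $I$ is semistable. By part (a), so is $AI$ whenever all $A_i$ are invertible. This covers every model with $n$ true types of positive probability and independent, nonsingular confusion matrices. It also shows that $\Delta_*\ne0$, so almost every prior is semistable.

Pairwise correlation is not sufficient. If exactly one of three binary agents, chosen uniformly, has signal $2$, then every pair has a nonsingular joint distribution, but $\chi_i=(1,-1)$ shows that the prior is unstable. For unequal signal sets, semistable priors exist exactly when
\[
\prod_in_i+\sum_{\emptyset\ne S\subseteq[k]}(-1)^{|S|}\gcd(n_i:i\in S)^2\ge0
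\]
by a theorem of Bryan, Reichstein and Van Raamsdonk~\cite{BRV}. Thus almost every prior is semistable for sizes $(2,3,4)$ or $(2,3,6)$, and none is for $(2,3,5)$.

\section{Analyzing $\M$}

\subsection{Preliminaries}

The \emph{histogram} $\mu$ of $x$ records the number $\mu_{ia}$ of tasks on which agent $i$ has signal $a$. A \emph{reporting table} $M$ records the number $M_i(b,a)$ of tasks on which she has signal $a$ and reports $b$. Its \emph{source} and \emph{target} are the histograms of the signals and of the reports. We call $M$ a relabeling if each agent's reports are one permutation of the labels applied to her signals.

Let $R_M(x)$ be the average of $R(y)$ over all $y$ that have table $M$ with $x$. Equivalently, urn $(i,a)$ holds $M_i(b,a)$ balls of each color $b$, and its balls are dealt at random to the tasks with $x_{ij}=a$. For $M$ with source $\mu$, define
\[
F_M=E\big[R_M(x)\,\mathbf 1\{x\text{ has histogram }\mu\}\big].
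\]
We write $F_\mu$ for $F_M$ when $M$ is the honest table with source $\mu$.

\begin{lemma}\label{l-shuffle}
Let $x$ have any law. Conditional on the lists and the agents' coins, the expected reward is $F_M/\Pr(\mu)$, where $M$ is the resulting reporting table and $\mu$ is its source. Hence honesty maximizes the expected reward if and only if $F_M\le F_\mu$ whenever $M$ has source $\mu$.
\end{lemma}

\begin{proof}
The lists and coins determine the submitted reports, and so determine $M$. If we also condition on $x$, the $\pi_i$ are independent and uniform among the permutations that produce the given lists. Thus $y$ is dealt from the urns as above. The probability of the given lists is the same for all $x$ with histogram $\mu$, and is zero for other $x$. So the conditional law of $x$ is its law given $\mu$, which proves the formula. Finally, the agents are free to use any table at one histogram and to be honest at all others.
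\end{proof}

Let $M$ have source $\mu$ with all $\mu_{ia}\ge q_i$, and let $z\in\Omega^{m-D}$ have histogram $\mu-q=(\mu_{ia}-q_i)$. Consider the following experiment. For each agent $i$, perform $q_i$ rounds of drawing one ball from each of her urns, without replacement. Each round gives a map from $[n_i]$ to $[n_i]$. Let $S\in\{-1,0,1\}$ be the product of the signs of all these maps. Deal the remaining balls to the tasks of $z$ to obtain reports $z'$, and put
\[
\Gamma_M(z)=E[S\,G(\hat z')].
\]

\begin{lemma}\label{l-block}
In $\M_{\Delta,G}$, for any law of $x$,
\begin{equation}\label{e-block}
F_M=E_B\sum_z E\big[\phi(x_B)\mathbf 1\{x_{-B}=z\}\big]\,\Gamma_M(z),
\end{equation}
where $z$ ranges over the sequences with histogram $\mu-q$. If the tasks are drawn independently from $P$, the coefficient of $\Gamma_M(z)$ is $\Delta(P)\prod_jP(z_j)$.
\end{lemma}

\begin{proof}
By linearity, assume that $\phi$ is a sign product. Fix $x$ and $B$, and deal $y$ according to $M$. Suppose an agent has the same signal on two tasks in one of her cells. Exchanging her reports on these tasks preserves the law of $y$, leaves $y_{-B}$ unchanged, and negates $\phi(y_B)$. The block then contributes zero in expectation, and $\phi(x_B)=0$ as well.

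Otherwise each cell receives one ball from each of its agent's urns, and so forms one round of the experiment. Since signs are multiplicative, $\phi(y_B)=S\phi(x_B)$, and the block contributes $\phi(x_B)\Gamma_M(x_{-B})$. Averaging gives~\eqref{e-block}. The last claim follows from independence.
\end{proof}

For the honest table, $\Gamma_M(z)=G(\hat z)$. We call $G$ \emph{safe} for $m$ tasks if $\Gamma_M(z)\le G(\hat z)$ for all $M$ and $z$, with strict inequality unless $M$ is a relabeling.

The constant $G=1$ is safe. Indeed $S\le1$, and $S=0$ has positive probability whenever two urns of one agent share a color. If no two do, then the agent's $n_i$ nonempty urns have one color each, and $M$ is a relabeling.

\subsection{Incentive analysis}

\begin{theorem}\label{t-main}
Suppose $\Delta\ge0$ on $\PP$ and $G$ is safe. Then $\M_{\Delta,G}$ is collusion-proof. Moreover, let $\Delta(P)>0$.
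\begin{enumerate}
\item[(i)] There is an event $\EE$ of probability at least $1-Ce^{-cm}$, with $C,c>0$ independent of $m$, on which every reward-maximizing strategy almost surely reports a relabeling of $x$. For large enough $\beta$, the same holds for every strategy that maximizes the agents' total reward minus effort cost.
\item[(ii)] Suppose $P$ has full support, $m>D$, and effort is chosen before any signal is seen, as in~\cite{DG}. For large enough $\beta$, no strategy gives any agent more utility than honesty, and every strategy that shirks with positive probability gives every agent strictly less.
\end{enumerate}
In particular, $\M$ has premium $\Delta_*$ and has these properties at every semistable prior.
\end{theorem}

\begin{proof}
The coefficients in~\eqref{e-block} are nonnegative. Hence $F_M\le F_\mu$, and Lemma~\ref{l-shuffle} gives collusion-proofness. Uniform reports earn zero, because each sign product has mean zero, so the premium is $\Delta$ when $G=1$.

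Let $\EE$ be the event that $\mu-q$ is the histogram of some $z$ with $\prod_jP(z_j)>0$. On $\EE$ we have $F_M<F_\mu$ unless $M$ is a relabeling. Since $\Delta(P)>0$, some balanced block consists of profiles in the support of $P$. Thus $\EE$ holds whenever each profile in the support occurs at least $D$ times, which gives the probability bound.

Every strategy is a mixture of finitely many deterministic ones. Call a deterministic strategy \emph{bad} if, with positive probability, $\EE$ holds and its table is not a relabeling. There is a $\gamma>0$ such that every bad strategy loses at least $\gamma$ in $E[R]$. If $\beta\gamma>m\max_ic_i$, every agent strictly prefers honesty to every bad strategy. This proves (i).

For (ii), it suffices to show that a deterministic strategy that skips a fixed position in some list $i$ is bad. Choose lists in which every agent $i'$ has each signal at least $q_{i'}$ times, not counting the skipped position. Then change the signal at that position. Both configurations have positive probability and lie in $\EE$. They lead to the same reports, which cannot be a relabeling of both.
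\end{proof}

\noindent{\bf Heterogeneous tasks.} The proof of optimality uses only the sign of the coefficients in~\eqref{e-block}, so tasks need not be independent or identically distributed.

\begin{proposition}
Let $k$ be even, all $n_i=n$, $\Delta=\hdet^2$, and $G$ safe. Suppose that, conditional on hidden variables, the $x_{ij}$ are independent with laws $v_{ij}\in\RR^n$, and that no two sets $C$ of $n$ tasks give opposite signs to $\prod_i\det(v_{ij})_{j\in C}$. Then honesty maximizes the expected reward.
\end{proposition}

\begin{proof}
Condition on the hidden variables. Since $E[\sgn(x_{ij})_{j\in C}]=\det(v_{ij})_{j\in C}$, the mean of $\phi(x_B)$ is a product of two of the quantities in the statement, and is nonnegative. Also $x_B$ is independent of $x_{-B}$. So the coefficients in~\eqref{e-block} are nonnegative.
\end{proof}

The hypothesis holds if $v_{ij}=K_iv_j$, where task $j$ has an arbitrary distribution $v_j$ over labels and agent $i$ has an arbitrary confusion matrix $K_i$. For binary signals, it holds whenever each agent's probability of signal $1$ is some nondecreasing function of a hidden task quality.

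\medskip
\noindent{\bf Eliminating low-effort equilibria.} If all her peers guess, a single agent still gains nothing by working. Under Theorem~\ref{t-main}(ii), however, all agents gain by leaving that equilibrium together. Moreover, the theorem allows one worker to hold all $k$ lists. When a task can be issued in copies that she cannot link, as with split laboratory samples, she faces a decision problem, and there is no low-effort equilibrium to select against. This requires no peers and no trusted agents.

\subsection{Paying for information}

A requester may want to reward something other than $\Delta$. An \emph{information measure} is a continuous function $W:\PP\to\RR$ that vanishes on product distributions and satisfies $W(KP)\le W(P)$ for every garbling $K$. Such a function is nonnegative and invariant under relabelings.

\begin{theorem}\label{t-measure}
Let $W$ be an information measure that vanishes on all unstable priors, and let $\eps>0$. For all large $m$ there is a nonnegative collusion-proof mechanism with $|R(y)-W(\hat y)|\le\eps$ for every $y$. The uniform limits of premiums of collusion-proof mechanisms are exactly these functions $W$.
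\end{theorem}

We assume that semistable priors exist, since otherwise $W=0$. Take $\Delta=\Delta_*$. We will choose $G$ so that $\Delta G$ approximates $W$, with a margin that absorbs the sampling error in $\Gamma_M$. For a garbling $K$, put
\[
\theta(K)=1-\prod_i(\det K_i)^{q_i},\qquad\text{so that}\qquad\Delta(KP)=(1-\theta(K))\Delta(P).
\]

Every garbling $K$ is within distance $O(\theta(K))$ of a relabeling. To see this, draw $\sigma(a)$ independently from column $a$ of $K_i$ for each $a$. Since $\det K_i=E[\sgn\sigma]$, two draws collide with probability at most $1-|\det K_i|\le\theta(K)$. Let $b(a)$ be a most likely value in column $a$. If $b$ is not injective, then $\theta(K)\ge n_i^{-2}$. If it is, then $K_i(b(a'),a)\le n_i\theta(K)$ for all $a'\ne a$. Either case gives the claim.

\begin{lemma}\label{l-smooth}
There are constants $G_0,\delta_0,c>0$ and a positive function $G$, smooth on a neighborhood of $\PP$ and invariant under relabelings, such that on $\PP$:
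\begin{enumerate}
\item[(a)] $|\Delta G-W|\le4\eps$;
\item[(b)] $G\le G_0$, with equality wherever $\Delta\le\delta_0$;
\item[(c)] $(1-\theta(K))G(KP)\le G(P)-c\,\theta(K)$ for every garbling $K$ whenever $\Delta(P)\ge\delta_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend $W$ to a continuous $\widetilde W$ on $\RR^\Omega$, and put
\begin{equation}\label{e-extend}
\overline W(P)=\max_{\text{garblings }K}\widetilde W(KP).
\end{equation}
This function is continuous, equals $W$ on $\PP$, and is nowhere increased by garbling. Let $W_r$ be its convolution with $\zeta_r(v)=r^{-|\Omega|}\zeta(v/r)$, where $\zeta$ is a smooth radial density supported in the unit ball. Then $W_r$ is invariant under relabelings and tends uniformly to $W$ on $\PP$. We claim that
\begin{equation}\label{e-mollify}
W_r(KP)\le W_r(P)+\eta_r\theta(K)\quad\text{on }\PP,\qquad\text{where }\eta_r\to0\text{ as }r\to0.
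\end{equation}

When $\theta(K)$ is bounded away from zero, this follows from uniform convergence. Otherwise, after relabeling, the linear map $T:P\mapsto KP$ is within $O(\theta(K))$ of the identity and has $\|T^{-1}\|\le2$. A change of variables gives
\[
W_r(TP)=\int\overline W(T(P-v))\,\zeta_r(Tv)|\det T|\,dv
\le\int\overline W(P-v)\,\zeta_r(Tv)|\det T|\,dv.
\]
The densities $\zeta_r(Tv)|\det T|$ and $\zeta_r(v)$ are supported in the ball of radius $2r$. Their $L^1$ distance is $O(\theta(K))$, and by scaling it does not depend on $r$. The oscillation of $\overline W$ on balls of radius $2r$ centered in $\PP$ tends to zero, so~\eqref{e-mollify} follows.

By compactness, there is a $\delta_1>0$ such that $W\le\eps$ wherever $\Delta\le\delta_1$. Set $G_0=2(\max W+4\eps)/\delta_1$ and $\delta_0=\eps/(2G_0)$. Choose $r$ so that $|W_r-W|\le\eps$ and $\eta_r\le\eps\delta_0/2$, and put $V=W_r+\eps(2+\Delta)$. Then $W+\eps\le V\le W+4\eps$. If $\Delta(P)\ge\delta_0$, then
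\[
V(KP)\le V(P)-\tfrac12\eps\delta_0\theta(K)\le(1-c_0\theta(K))V(P)
\]
for a constant $c_0\in(0,1]$.

Let $\psi$ be smooth and concave, with $\psi(t)=t$ for $t\le1/2$ and $\psi(t)=1$ for $t\ge3/2$. Define
\[
H=V\,\psi(G_0\Delta/V),\qquad G=H/\Delta,
\]
with $G=G_0$ where $\Delta=0$. Then $G$ is smooth and positive, and satisfies (b). Where $\Delta\ge\delta_1$ we have $H=V$. Elsewhere $0\le H\le V$ and $W\le\eps$. This gives (a). The function $(s,v)\mapsto v\psi(s/v)$ is homogeneous of degree one and nondecreasing in both arguments. Hence $H(KP)\le(1-c_0\theta(K))H(P)$ when $\Delta(P)\ge\delta_0$. Dividing by $\Delta(P)$ gives (c) with $c=c_0\min_\PP G$.
\end{proof}

\begin{lemma}\label{l-safe}
The function $G$ of Lemma~\ref{l-smooth} is safe for all large $m$.
\end{lemma}

\begin{proof}
If $\Delta(\hat z)\le\delta_0$, then $\Gamma_M(z)\le G_0\Pr(S\ne0)$ and $G(\hat z)=G_0$, so the argument for constant $G$ applies.

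Suppose $\Delta(\hat z)>\delta_0$. Every monomial of $\Delta$ contains an entry from every slice. So each slice of $\hat z$ has mass bounded below, and each urn holds at least a constant multiple of $m$ balls. Let $K$ be $M$ with its columns normalized, and let $\theta=\theta(K)$. Relabeling the reports does not change $\Gamma_M$, because the $q_i$ are even. We may therefore assume that only an $O(\theta)$ fraction of the balls in urn $(i,a)$ have a color other than $a$.

Consider any bounded number of draws from the urns. Couple them with draws made with replacement, by redrawing whenever a ball repeats. A repeat has probability $O(1/m)$. Given the pattern of repeats, each ball involved is uniform in its urn, and the two sequences of colors differ only if one of these balls has an exceptional color. The two laws are therefore at total variation distance $O(\theta/m)$.

Apply this to the draws that define $S$ together with those for one or two tasks of $z$. With replacement, $S$ has mean $1-\theta$, and $S$ and the reports on different tasks are all independent. The report on a single task differs from its signal with probability $O(\theta)$. Writing $Q=K\hat z=E[\hat z']$, we obtain
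\[
E[S]=1-\theta+O(\theta/m),\qquad E[S(\hat z'-Q)]=O(\theta/m),\qquad E\|\hat z'-Q\|^2=O(\theta/m).
\]
All constants are uniform in $M$ and $z$. Taylor's theorem at $Q$ and Lemma~\ref{l-smooth}(c) give
\[
\Gamma_M(z)=(1-\theta)G(K\hat z)+O(\theta/m)\le G(\hat z)-c\theta+O(\theta/m).
\]
For large $m$ this is at most $G(\hat z)-c\theta/2$, and $\theta=0$ only for relabelings.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-measure}]
By Lemma~\ref{l-safe} and Theorem~\ref{t-main}, $\M_{\Delta,G}$ is collusion-proof for large $m$. Removing a block changes $\hat y$ by $O(1/m)$, and sampling the block with replacement changes the mean of $\phi$ by $O(1/m)$. So $R(y)=\Delta(\hat y)G(\hat y)+O(1/m)$ uniformly in $y$. Adding a constant of order $1/m$ makes $R$ nonnegative, and rescaling $\eps$ gives the first claim. Since $E_P[W(\hat x)]\to W(P)$ uniformly, $W$ is a limit of premiums.

Conversely, a premium is continuous, and garbling does not increase it because applying $K$ independently to each task is a strategy. It vanishes on unstable priors, which include the product distributions, by Theorem~\ref{t-unstable} below. These properties pass to uniform limits.
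\end{proof}

\section{Unstable Priors}
\label{s-unstable}

We now show that no collusion-proof mechanism, of any form, reaches a prior that $\M$ misses.

\begin{theorem}\label{t-unstable}
For every number of tasks, the premium of every collusion-proof mechanism is zero at every unstable prior.
\end{theorem}

Fix a collusion-proof $R$, and let $b(\nu)$ be its average over all $y$ with histogram $\nu$. Under a product prior, a table with source $\mu$ and target $\nu$ has $F_M=\Pr(\mu)b(\nu)$. Any two histograms are the source and target of some table, so Lemma~\ref{l-shuffle} at the uniform prior shows that $b$ is constant. Subtract this constant from $R$. Now every blind strategy earns zero, and the premium is $F=\sum_\mu F_\mu$. It vanishes on product priors.

We regard each $F_M$ as a homogeneous polynomial of degree $m$ on $\RR^\Omega$. Let $c_M\ge1$ be the number of $y$ that have table $M$ with a given $x$ of the right histogram. Since $\sum_yR(y)=0$, we have $\sum_Mc_MF_M=0$, summing over the tables with source $\mu$. Together with $F_M\le F_\mu$, this gives
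\begin{equation}\label{e-dom}
F_\mu(P)\ge0\quad\text{and}\quad|F_M(P)|\le C\,F_\mu(P)\qquad\text{for all }P\ge0\text{ and all }M\text{ with source }\mu.
\end{equation}
In this section $C$ denotes constants that depend only on the mechanism. Expanding the definition of $F_\nu(AP)$ also gives
\begin{equation}\label{e-expand}
F_\nu(AP)=\sum_{M\text{ with target }\nu}c_M\,F_M(P)\prod_{i,a,b}A_i(b,a)^{M_i(b,a)}.
\end{equation}

Let $\Omega_0\subseteq\Omega$ be a nonempty set on which no coordinate is constant. Let $U$ be the space of tensors supported on $\Omega_0$, and put
\[
X=\{AP:\ P\in U,\ A\text{ any tuple of real matrices}\}.
\]
Let $X_1$ consist of the tensors in $X$ whose entries all lie in $(1/2,2)$. The pairs $(A,P)$ with $AP\in X_1$ form an open set. It is nonempty, since rank-one matrices can carry any nonzero tensor to the all-ones tensor. So a polynomial that vanishes on $X_1$ vanishes on $X$.

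Let $\Lambda$ be the set of $\mu$ for which $F_\mu$ is not identically zero on $X$. By~\eqref{e-dom}, $F_M$ vanishes on $X$ whenever its source is outside $\Lambda$. By~\eqref{e-expand}, $\Lambda$ is closed under relabelings. Finally, let $p(P)=P(1,\dots,1)$. The next lemma is the core of the proof.

\begin{lemma}\label{l-top}
Suppose $\Lambda\ne\emptyset$. Let $\lambda\in\Lambda$ minimize the \emph{height} $\sum_{i,a}a\lambda_{ia}$, and let $f=F_\lambda$. Then there are an integer $0\le d<m$ and even integers $l_i$ such that $\lambda_i=(d+l_i,l_i,\dots,l_i)$ for every $i$, and
\begin{equation}\label{e-inv}
f(gP)\,p(g'P)^d=f(g'P)\,p(gP)^d\qquad\text{for all }P\in U\text{ and }g,g'\in\SL.
\end{equation}
\end{lemma}

\begin{proof}
Since $\Lambda$ is closed under relabelings, minimality gives $\lambda_{i1}\ge\lambda_{i2}\ge\cdots$ for each $i$.

\smallskip
{\em Step 1: lower triangular matrices.} If all $A_i$ are lower triangular, then every dishonest table that contributes to~\eqref{e-expand} has a source of smaller height than its target. For target $\lambda$ these terms vanish on $X$. Thus
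\begin{equation}\label{e-lower}
f(AP)=f(P)\prod_{i,a}A_i(a,a)^{\lambda_{ia}}\qquad\text{for }P\in X.
\end{equation}

In Steps 2--4 we fix an agent $i$. The matrix unit $E_{ab}$ acts in her factor, so that $1+tE_{ab}$ adds $t$ times slice $b$ to slice $a$. For $a<n_i$, write
\[
\partial_af(P)=\frac{d}{dt}f\big((1+tE_{a,a+1})P\big)\Big|_{t=0}.
\]

{\em Step 2: $|\partial_af|\le Cf$ on $X_1$.} Let $l=\lambda_{i,a+1}$. For $Q\in X_1$, form $Q'$ by replacing slice $a+1$ with four times slice $a$ minus slice $a+1$. Then $Q'\in X$ and $Q'\ge0$. By~\eqref{e-lower}, $f(Q')=(-1)^lf(Q)$. Since $f$ is nonnegative on nonnegative tensors and positive somewhere on $X_1$, the number $l$ is even.

If $\lambda_{ia}=0$, then $\partial_af=0$. Otherwise, obtain $\mu$ from $\lambda$ by moving one unit from $(i,a)$ to $(i,a+1)$. Expand $F_\mu(Q')$ using~\eqref{e-expand}. The tables that appear are the $M^{(s)}$ in which $s$ of agent $i$'s signals $a$ are reported as $a+1$ and all other reports are honest. The source of $M^{(0)}$ is $\mu$, that of $M^{(1)}$ is $\lambda$, and the others have smaller height than $\lambda$. Since $l$ is even,
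\[
0\le F_\mu(Q')=-F_\mu(Q)+4c_{M^{(1)}}F_{M^{(1)}}(Q)\le-F_\mu(Q)+Cf(Q).
\]
On the other hand,~\eqref{e-expand} shows that $\partial_af=c_MF_M$ for a table $M$ with source $\mu$. So $|\partial_af(Q)|\le CF_\mu(Q)$ by~\eqref{e-dom}, and the claim follows.

\smallskip
{\em Step 3: the derivative vanishes.} Let $Y_i$ be the set of $P\in X$ whose fiber $P(1,\dots,1,\cdot,1,\dots,1)$ in direction $i$ is a nonzero multiple of $e_1$. We claim that $\partial_af=0$ on $Y_i$. By homogeneity, assume $p(P)=1$. Form $P'$ by multiplying agent $i$'s slice $a+1$ by $t>0$, and every slice but the first of every other agent by $\eta>0$. For fixed $t$, we have $P'\to e_1\otimes\dots\otimes e_1$ as $\eta\to0$.

Let $L$ be the tuple of lower unitriangular matrices that add slice $1$ to every other slice. Then $LP'$ tends to the all-ones tensor, so it lies in $X_1$ for small $\eta$. By~\eqref{e-lower}, $f(LP')=f(P')$, and $\partial_af(LP')$ is the derivative of $f$ at $P'$ along the action of $L_i^{-1}E_{a,a+1}L_i$. This matrix is $E_{a,a+1}$ plus a fixed lower triangular matrix. The latter contributes a fixed multiple of $f(P')$, again by~\eqref{e-lower}. Step 2 therefore gives $|\partial_af(P')|\le Cf(P')$.

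The polynomials $f$ and $\partial_af$ are homogeneous in every slice. They have the same degrees in the slices of the other agents, and degrees $l$ and $l+1$ in agent $i$'s slice $a+1$. Cancelling the common powers of $\eta$ and $t$ leaves $t\,|\partial_af(P)|\le Cf(P)$. Letting $t\to\infty$ proves the claim.

\smallskip
{\em Step 4: invariance in one factor.} Let $\mathcal H$ be the group of invertible matrices $h$ in factor $i$ with $he_1=h_{11}e_1$. It preserves $Y_i$. By Step 3, $f$ is invariant on $Y_i$ under every $1+tE_{a,a+1}$, and hence under all upper unitriangular matrices. By Step 1 it is invariant under $1+tE_{ab}$ for $a>b\ge2$. These matrices generate the subgroup of $\mathcal H$ on which $h_{11}=\det h=1$.

Any $P\in X$ with $p(P)\ne0$ can be moved into $Y_i$ by a lower unitriangular matrix, without changing $f$ or $p$. So $f$ is not identically zero on $Y_i$. Comparing~\eqref{e-lower} with invariance under the diagonal matrices of this subgroup gives $\lambda_{i2}=\dots=\lambda_{in_i}$. Call the common value $l_i$; it is even by Step 2. Put $d_i=\lambda_{i1}-l_i\ge0$. Every $h\in\mathcal H$ is a diagonal matrix times an element of the subgroup, so on $Y_i$,
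\[
f(hP)=(\det h)^{l_i}h_{11}^{d_i}f(P),\qquad p(hP)=h_{11}p(P).
\]
Now let $P\in X$ and $\det g_i=1$, with $p(P)$ and $p(g_iP)$ nonzero. Move both tensors into $Y_i$ as above. The results differ by an element of $\mathcal H$ of determinant one. Therefore $f/p^{d_i}$ has the same value at $P$ and at $g_iP$.

\smallskip
{\em Step 5: the $d_i$ are equal.} For a dense set of $P\in U$, the polynomial $A\mapsto f(AP)p(AP)$ is nonzero. Since the tuples with positive determinants form an open set, rescaling gives a $g\in\SL$ at which it is nonzero. Near this $g$, the function $\ln|f(gP)|-d_i\ln|p(gP)|$ does not depend on $g_i$, for each $i$. Consequently, if $d_i\ne d_{i'}$, every mixed derivative of $\ln|p(gP)|$ in $g_i$ and $g_{i'}$ vanishes.

Suppose $J=\{i:d_i=d_1\}$ is not the set of all agents. Then $p(gP)$ locally factors into a function of $(g_i)_{i\in J}$ and a function of $(g_i)_{i\notin J}$. But $p(gP)$ is the multilinear form $P$ evaluated at the first rows of the $g_i$, and these rows range over an open set. So $P$ has rank one as a matrix whose rows are indexed by the coordinates in $J$ and whose columns are indexed by the rest. By density, every tensor in $U$ has rank at most one in this sense. Then $\Omega_0$ lies in a single row or a single column, and some coordinate is constant on it. This is a contradiction, so all $d_i$ equal some $d$.

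Identity~\eqref{e-inv} follows by changing one factor at a time when all the intermediate values of $p$ are nonzero, and in general by continuity. Finally, if $d=m$, then $\lambda$ is the histogram in which every signal is $1$, and $f=b(\lambda)p^m=0$. Hence $d<m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-unstable}]
First let $\Omega_0=\Omega_\chi$ be as in Fact~\ref{f-git}(b), and suppose it is nonempty and has no constant coordinate. We claim that $F$ vanishes on $X$. If not, Lemma~\ref{l-top} applies. Let $\tau_t\in\SL$ consist of the diagonal matrices with entries $t^{\chi_i(a)}$. For nonzero $P\in U$, we have $\tau_tP\to0$ as $t\downarrow0$. Choose signed permutation matrices $w_t\in\SL$ that move an entry of $\tau_tP$ of largest absolute value to position $(1,\dots,1)$. Whenever $p(gP)\ne0$, identity~\eqref{e-inv} with $g'=w_t\tau_t$ gives
\[
\frac{|f(gP)|}{|p(gP)|^d}=\frac{|f(w_t\tau_tP)|}{\|\tau_tP\|_\infty^d}\le C\|\tau_tP\|_\infty^{m-d}\longrightarrow0.
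\]
By continuity, $f(gP)=0$ for all $g\in\SL$ and $P\in U$. After rescaling, $f(AP)=0$ on an open set of pairs $(A,P)$, so $f$ vanishes on $X$. This contradicts $\lambda\in\Lambda$ and proves the claim.

Now let $P$ be an unstable prior, and take $g$ and $\chi$ from Fact~\ref{f-git}(b). The claim gives $F(P)=0$ unless some coordinate, say the first, is constant on $\Omega_\chi$. In that case we may take $gP=e_1\otimes Q$. If $k=2$, then $P$ is a product distribution and $F(P)=0$. If $k\ge3$, we choose a new $\chi$ as follows, with unspecified components equal to zero.
\begin{itemize}
\item If $n_1\ge3$, take $\chi_1=(1,\dots,1,1-n_1)$.
\item If $n_1=2$ and some $n_i\ge3$, take $\chi_1=(3/2,-3/2)$ and $\chi_i=(n_i-1,-1,\dots,-1)$. Then $\Omega_\chi=\{\omega:\omega_1=1\text{ or }\omega_i=1\}$.
\item If all $n_i=2$, change agent $2$'s basis so that $Q(2,\dots,2)=0$. Take $\chi_1=(k-2,2-k)$ and $\chi_i=(1,-1)$ for $i\ge2$. Then $\Omega_\chi$ contains $(2,1,\dots,1)$ and every $\omega$ with $\omega_1=1$ except $(1,2,\dots,2)$.
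\end{itemize}
In each case $\Omega_\chi$ contains the support of $e_1\otimes Q$ and has no constant coordinate, so the claim applies.
\end{proof}

The same lemma determines the number of tasks.

\begin{corollary}\label{c-tasks}
Let $D^*$ be the least degree of a nonzero invariant that is nonnegative on $\PP$. A collusion-proof mechanism with $m$ tasks and nonzero premium exists if and only if $m\ge D^*$. When $m=D^*$, the nonzero premiums are exactly the invariants of this kind with degree $D^*$. If all $n_i=n$, then $D^*=2n$ for even $k$, and $D^*\ge n^{k/(k-1)}$ for odd $k$.
\end{corollary}

\begin{proof}
Theorem~\ref{t-main} gives existence. Conversely, apply Lemma~\ref{l-top} with $\Omega_0=\Omega$. In~\eqref{e-inv}, take $g$ to be the identity and choose $g'$ so that $p(g'P)$ is, up to sign, a different entry of $P$. This shows that $p^d$ divides $f$. The quotient is a nonzero invariant of degree $m-d=n_il_i$, and it is nonnegative on $\PP$ by~\eqref{e-dom}. Hence $m\ge D^*$.

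If $m=D^*$, then $d=0$ and $\lambda$ is balanced. Any other histogram can be relabeled to have smaller height. So $\Lambda=\{\lambda\}$, and $F=f$ is an invariant. As $l_i$ is even and positive, $D^*\ge2n_i$. For even $k$ and equal signal sets, $\hdet^2$ attains this bound; it is nonzero at the uniform prior on unanimous profiles.

For odd $k$, consider a sign product on $nl$ tasks. If $nl>l^k$, two tasks share a cell for every agent. Exchanging these tasks multiplies the product by $(-1)^k=-1$, so its mean is zero. A nonzero invariant therefore needs $l^{k-1}\ge n$. (For $k=3$ this degree bound is known~\cite{BI}.)
\end{proof}

\noindent{\bf Approximate guarantees.} Theorem~\ref{t-unstable} concerns exact incentives. If a small gain from collusion is acceptable, the statistic of Fisher's exact test works for all evaluations, and it tolerates some leakage of the orders. Let $\alpha(y)$ be the probability that independent uniform shuffles of $y_1,\dots,y_k$ have empirical distribution $\hat y$, and let $R(y)=-\frac1m\ln\alpha(y)$. By Stirling's formula, this is within $O(\log m/m)$ of the sum of the marginal entropies of $\hat y$ minus its joint entropy.

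\begin{proposition}
For every fixed $x$ and every strategy, even one that is also given $\kappa$ arbitrary bits about the secret orders,
\[
\Pr\big(R(y)\ge R(x)+t\big)\le2^\kappa(m+1)^{|\Omega|}e^{-mt}.
\]
\end{proposition}

\begin{proof}
By a union bound over the extra bits, assume $\kappa=0$. Shuffling the tasks of $x$ by one common uniform permutation does not change the law of $\hat y$. After doing so, and given the lists and coins, the orders are uniform conditional on an event of probability $\alpha(x)$. Without this conditioning, each possible value of $\hat y$ has probability $\alpha(y)$, and there are at most $(m+1)^{|\Omega|}$ values. Hence $\Pr(\alpha(y)\le s)\le(m+1)^{|\Omega|}s/\alpha(x)$. Take $s=\alpha(x)e^{-mt}$.
\end{proof}

\section{Simulating the Ground Truth}

What the requester values is the relation between the reports and the true answers. We now show that she can pay for this relation directly.

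Let $k\ge3$ and all $n_i=n$. Task $j$ has a hidden true type $t_j\in[n]$. We assume conditionally independent evaluations: whatever agent $i$ observes at a position of her list is determined by the true type there, her effort, and noise independent of the types and the orders. The effort levels, the observations and the costs are otherwise arbitrary.

Let $\rho$ be the empirical distribution of the true types, and let $K_i$ be the realized confusion matrix of agent $i$'s \emph{submitted reports} against them. Columns for absent types are arbitrary probability vectors. Call $(\rho,K)$ \emph{degenerate} if $\rho$ has a zero entry or some $K_i$ is singular.

A \emph{contract} is a continuous function $w(\rho,K)$ that is unchanged when the true types are renamed, is not increased by garbling the reports, and is zero at degenerate points. For example, take the mutual information between an agent's report and the truth, or the accuracy of the best aggregate of all the reports, and multiply it by $\min\{1,\eta^{-1}\prod_a\rho_a\prod_i|\det K_i|\}$ for an arbitrarily small $\eta>0$.

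\begin{theorem}\label{t-truth}
For every contract $w$, every $\eps>0$ and all large $m$, there is a nonnegative collusion-proof mechanism such that $E|R(y)-w(\rho,K)|\le\eps$ for every sequence of true types and every strategy.
\end{theorem}

\begin{proof}
Let $T(\rho,K)=\sum_a\rho_a\,K_1e_a\otimes\dots\otimes K_ke_a$. At a degenerate point, a change of basis gives $T$ a zero slice, so $T$ is unstable. At other points $T$ is semistable, as shown in \S\ref{s-mech}. Kruskal's theorem~\cite{Kru} says that a decomposition of an $n\times n\times n$ tensor into $n$ rank-one terms with invertible factor matrices is unique up to order and scaling. Applying it to the marginal of agents $1,2,i$ for each $i\ge3$ shows that $T$ determines a nondegenerate $(\rho,K)$ up to renaming the types.

Thus $W(T(\rho,K))=w(\rho,K)$ defines a function on the image of $T$. It is continuous because the parameter space is compact. Extend it by zero to all unstable priors. Its domain is now closed and is preserved by garblings, which do not increase $W$. Tietze's theorem and formula~\eqref{e-extend} extend $W$ to an information measure on $\PP$. Take $R$ from Theorem~\ref{t-measure} with error $\eps/2$.

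Any strategy can be simulated from the shuffled lists of true types and independent coins. By the proof of Lemma~\ref{l-shuffle} with $x_{ij}=t_j$, conditional on $K$, each agent's reports are dealt independently and uniformly within each true type. So $E[\hat y\mid K]=T(\rho,K)$. Report profiles on tasks of different types are conditionally independent. For two tasks of a type that occurs $s$ times, the indicators of their report profiles have covariance $O(1/s)$. Hence $E\|\hat y-T(\rho,K)\|^2=O(1/m)$, and uniform continuity of $W$ completes the proof.
\end{proof}

Every strategy therefore gives every agent the same utility, up to $\beta\eps$, as it would if the requester checked every task and paid by $w$. The mechanism needs no knowledge of the prior, the proficiencies or the cost functions to achieve this.

\section{Discussion}

We have characterized the priors, the rewards and the number of tasks for which judgements can be elicited from a fully colluding crowd without verification. The covariance in~\cite{DG} and the determinant in~\cite{Kong20} are instances of a general principle: invariants of the prior give collusion-proof rewards, and no such reward exists where all invariants vanish.

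The results have limits. The exact guarantees require that agents cannot link their tasks except through their signals. This is plausible for split samples or re-randomized data, but it fails for an essay that two graders can recognize and discuss. The labels are elicited only up to renaming, which is unavoidable when all priors are allowed. Our impossibility theorem concerns mechanisms that collect labels alone on a fixed number of tasks and are collusion-proof at every prior; richer messages or restricted families of priors may allow more.

Two quantitative questions remain. We have not optimized the number of tasks in Theorem~\ref{t-measure}, and our construction may need a number exponential in the size of the signal sets. It would also be useful to know which invariants give rewards that can be computed efficiently and have small variance when there are many agents.

\begin{thebibliography}{99}

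\bibitem{ABC} A.~Aznag, R.~Bowers, R.~Cummings, J.~Hartline, M.~vonAllmen and B.~Waggoner. Sample complexity of peer prediction. arXiv:2608.16838, 2026.

\bibitem{BRV} J.~Bryan, Z.~Reichstein and M.~Van Raamsdonk. Existence of locally maximally entangled quantum states via geometric invariant theory. arXiv:1708.01645, 2017.

\bibitem{BI} P.~B\"urgisser and C.~Ikenmeyer. Fundamental invariants of orbit closures. {\em Journal of Algebra}, 477, 2017.

\bibitem{DG} A.~Dasgupta and A.~Ghosh. Crowdsourced judgement elicitation with endogenous proficiency. In {\em WWW}, 2013.

\bibitem{Fro} R.~Frongillo. Joint-task truthfulness of the DMI mechanism. arXiv:2606.19618, 2026.

\bibitem{GWL} A.~Gao, J.~R.~Wright and K.~Leyton-Brown. Incentivizing evaluation with peer prediction and limited access to ground truth. {\em Artificial Intelligence}, 275, 2019.

\bibitem{HSTX} Q.~Han, G.~Schoenebeck, B.~Tao and L.~Xia. Strong equilibria in Bayesian games with bounded group size. arXiv:2502.00260, 2025.

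\bibitem{JF} R.~Jurca and B.~Faltings. Mechanisms for making crowds truthful. {\em Journal of Artificial Intelligence Research}, 34, 2009.

\bibitem{Kempf} G.~R.~Kempf. Instability in invariant theory. {\em Annals of Mathematics}, 108:299--316, 1978.

\bibitem{Kong20} Y.~Kong. Dominantly truthful multi-task peer prediction with a constant number of tasks. In {\em SODA}, 2020.

\bibitem{Kong22} Y.~Kong. More dominantly truthful multi-task peer prediction with a finite number of tasks. In {\em ITCS}, 2022.

\bibitem{Kong26} Y.~Kong. Limits of finite-sample dependence measures under data processing inequality. arXiv:2606.14225, 2026.

\bibitem{KS} Y.~Kong and G.~Schoenebeck. An information theoretic framework for designing information elicitation mechanisms that reward truth-telling. {\em ACM Transactions on Economics and Computation}, 7(1), 2019.

\bibitem{Kru} J.~B.~Kruskal. Three-way arrays: rank and uniqueness of trilinear decompositions, with application to arithmetic complexity and statistics. {\em Linear Algebra and its Applications}, 18:95--138, 1977.

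\bibitem{LWC} Y.~Liu, J.~Wang and Y.~Chen. Surrogate scoring rules. In {\em EC}, 2020.

\bibitem{MRZ} N.~Miller, P.~Resnick and R.~Zeckhauser. Eliciting informative feedback: the peer-prediction method. {\em Management Science}, 51(9), 2005.

\bibitem{SAFP} V.~Shnayder, A.~Agarwal, R.~Frongillo and D.~C.~Parkes. Informed truthfulness in multi-task peer prediction. In {\em EC}, 2016.

\bibitem{Weyl} H.~Weyl. {\em The Classical Groups: Their Invariants and Representations}. Princeton University Press, 1939.

\bibitem{ZS} Y.~Zhang and G.~Schoenebeck. Multitask peer prediction with task-dependent strategies. In {\em WWW}, 2023.

\end{thebibliography}

\end{document}
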